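\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Iin}{\mathcal I_{\mathrm{in}}}
\newcommand{\Iout}{\mathcal I_{\mathrm{out}}}

\title{Delegated Stochastic Probing Beyond the Product Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bechtel and Dughmi bound the delegation gap of stochastic probing by the product of a prophet-inequality factor and an adaptivity gap. For a matroid inner constraint and an arbitrary outer constraint, both factors are now known to be exactly $1/2$, so their theorem gives $1/4$ and no more. We prove a guarantee of $1/e$. We also show that $1/e$ is optimal among policies whose acceptable sets are closed under taking subsets, a class that contains every policy obtained from a greedy prophet inequality. If the outer constraint is a matroid representable over $\mathbb C$, we obtain $1/2$, which is optimal among all policies; the previous bound was $0.316$. For an intersection of $k$ inner matroids and an arbitrary outer constraint, we improve $\Omega(1/(k\log k))$ to $\Omega(1/k)$.
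\end{abstract}

\section{Introduction}

\paragraph{The model.}
Delegated stochastic probing was introduced by Bechtel and Dughmi \cite{BD}, extending the delegated search of Kleinberg and Kleinberg \cite{KK}. Each element $i$ of a finite set $E$ has a value $X_i\ge0$ to a principal and a value $Y_i$ to an agent. The pairs $(X_i,Y_i)$ are independent across elements, with known laws and finite means. Utilities are additive. There are two downward-closed families on $E$. The set of probed elements must lie in the \emph{outer} constraint $\Iout$, and the selected set must be a subset of it that lies in the \emph{inner} constraint $\Iin$. Write
\[
u(F)=\max\{X(T):T\subseteq F,\ T\in\Iin\},\qquad \OPT=\max\E\,u(P),
\]
where the second maximum is over adaptive probing strategies and $P\in\Iout$ is the random set probed. It is attained, by backward induction.

A deterministic \emph{policy} is a family of acceptable proposals. A proposal is an inner-feasible set labeled with its values. The agent sees the policy, probes adaptively, and proposes a set of probed elements with their true values, so as to maximize his expected utility. An unacceptable proposal gives both players zero. An \emph{$\alpha$-policy} gives the principal at least $\alpha\,\OPT$ in expectation. The \emph{delegation gap} of a class of instances is the best $\alpha$ achievable on all of them.

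As in \cite{ABHM1,ABHM2}, we assume $Y_i>0$, and our results hold for every best response. If zero agent values are allowed, the guarantees hold under the convention of \cite{BD} that the agent probes all relevant elements when he can and proposes a maximal acceptable set. A policy is \emph{agent-oblivious} if it does not use the $Y_i$ or their laws. It is \emph{hereditary} if every subset of an acceptable proposal is acceptable.

\paragraph{Best previous results.}
The main result of \cite[Theorems 4.1 and 4.5]{BD} is a product bound. Suppose $\alpha$-policies exist when there is no outer constraint, for example from a greedy prophet inequality against an almighty adversary. Suppose also that some fixed $F\in\Iout$ has $\E u(F)\ge\beta\,\OPT$; the best such $\beta$ is the \emph{adaptivity gap}. Then there is an $\alpha\beta$-policy. The best known factors are as follows.
\begin{itemize}
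\item For an inner matroid, \cite{BD} used $\alpha=1/4$, due to Feldman, Svensson and Zenklusen \cite{FSZ}. Abdi, Banihashem, Hajiaghayi and Mittal \cite{ABHM1} recently obtained the optimal $\alpha=1/2$; see also Kalantarzadeh and Pashkovich \cite{KP}.
\item For an arbitrary inner constraint, Abdi et al.\ \cite{ABHM2} obtained $\alpha=29/70$ with non-hereditary policies, improving on \cite{BHKS}. The models of \cite{ABHM1,ABHM2} have no outer constraint.
\item For an inner matroid, $\beta=1-1/e$ if the outer constraint is a matroid \cite{AN}, and $\beta=1/2$ in general \cite{BSZ}. Both are tight. For $k$ inner matroids, $\beta=\Omega(1/(k\log k))$ \cite{BSZ}.
\end{itemize}
To our knowledge, the products of these factors are the best guarantees available under outer constraints. For an inner matroid, neither factor can be improved.

\paragraph{New results.}
\begin{center}
\begin{tabular}{llll}
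\toprule
Inner & Outer & Previous best & This paper\\
\midrule
matroid & arbitrary & $1/4$ & $1/e$, optimal for hereditary policies\\
matroid & matroid & $\frac12(1-\frac1e)\approx0.316$ & $1/e\approx0.368$\\
matroid & $\mathbb C$-representable & $\frac12(1-\frac1e)$ & $1/2$, optimal\\
rank one & arbitrary & $1/4$ & $1/2$, optimal\\
$k$ matroids & arbitrary & $\Omega(1/(k\log k))$ & $\Omega(1/k)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[Main theorem]\label{thm:main}
Every instance with a matroid inner constraint and an arbitrary downward-closed outer constraint has a deterministic, agent-oblivious, hereditary $1/e$-policy.
\end{theorem}

\begin{theorem}\label{thm:tight}
For every $\varepsilon>0$ there is an instance with a partition matroid inner constraint on which every hereditary policy earns at most $(1/e+\varepsilon)\OPT$. This holds even if the policy depends on the agent's values and ties are broken in the principal's favor.
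\end{theorem}

The deterministic policies built from greedy prophet inequalities in \cite{BD,ABHM1} are all hereditary. So $1/e$ is the exact limit of that approach.

\begin{theorem}\label{thm:half}
The delegation gap is exactly $1/2$, and is attained by deterministic, agent-oblivious, hereditary policies, for each of the following classes:
\begin{enumerate}
\item[(a)] an arbitrary inner matroid, and an outer matroid representable over $\mathbb C$;
\item[(b)] a rank-one inner matroid, and an arbitrary outer constraint.
\end{enumerate}
\end{theorem}

Case (a) covers uniform, partition, laminar, transversal, graphic and regular outer matroids.

\begin{theorem}\label{thm:k}
Let the inner constraint be an intersection of $k\ge2$ matroids, and let the outer constraint be arbitrary. Then some $F\in\Iout$ has $\E u(F)\ge\OPT/(4k-2)$. Consequently there is a deterministic, agent-oblivious $\frac{29}{70(4k-2)}$-policy.
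\end{theorem}

Like those of \cite{BD}, these are existence results. We make no claim about running time.

\paragraph{Method and credit.}
Our matroid policies have the form used in \cite{KP,ABHM1}, which goes back to \cite{FSZ}: split the matroid into minors along a chain, and fix a threshold for each minor. The thresholds of \cite{ABHM1} equate $\tau\cdot\text{rank}$ with the expected excess $\int_\tau^\infty\sum_i\Pr(X_i>v)\,dv$. We replace the integrand by a larger, nonlinear potential. In rank one it is the \emph{odds} that some value exceeds $v$, a quantity that also appears in \cite{ABHM2}. In general it is an exponential function of the densities in the principal partition \cite{Fuj}, which are the water levels of \cite{HJPSZ}.

The main step, Lemma~\ref{lem:block}, shows that the principal still earns $\tau\cdot\text{rank}$ at the resulting thresholds. We then compare the potential directly with the adaptive optimum. As in \cite{GNS,BSZ}, we use a random path of the optimal strategy, but we never pass through the non-adaptive optimum.

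\section{Preliminaries}

We delete loops of the inner matroid $M$ throughout. For a matroid $N$ with rank function $r$, we write $r(N)$ for its rank, $\cl$ for its closure, and $r(S\mid T)=r(S\cup T)-r(T)$. The last quantity is nonincreasing in $T$. Restriction and contraction are written $N|U$ and $N/U$. Contracting a flat leaves a loopless matroid. For a vector $m$, we write $m(S)=\sum_{i\in S}m_i$.

\paragraph{Scores.}
Suppose a policy accepts only subsets of one set $F\in\Iout$. By probing all of $F$, the agent can obtain his favorite acceptable proposal in every realization. Hence every best response does so almost surely. Since $Y_i>0$, this proposal is inclusion-maximal among those acceptable in that realization. The principal therefore earns at least the \emph{score} of the policy, defined as in \cite{ABHM2}: the expected minimum of $X(T)$ over the maximal acceptable sets $T$.

\paragraph{Chain policies.}
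A \emph{chain policy} consists of a chain $\emptyset=H_0\subset\dots\subset H_d\subseteq E$, a set $F\in\Iout$ with $F\subseteq H_d$, and thresholds $\tau_1,\dots,\tau_d$. Put $E_j=H_j\setminus H_{j-1}$ and $N_j=(M|H_j)/H_{j-1}$. An element $i\in F\cap E_j$ is \emph{eligible} if $X_i>\tau_j$. (One limiting argument will also allow $X_i\ge\tau_j$.) A set $T$ is acceptable if all its elements are eligible and each $T\cap E_j$ is independent in $N_j$. Such a set is independent in $M$.

Chain policies are deterministic, agent-oblivious and hereditary. A maximal acceptable set consists of a basis of the eligible elements in each $N_j$.

The following lemma chooses the chain and the thresholds. It needs only subadditivity of $Q$; the additive case is the decomposition of \cite{KP,ABHM1}.

\begin{lemma}\label{lem:chain}
Let $M$ be loopless. Suppose each minor $N=(M|H')/H$, with $H\subseteq H'$ flats, is assigned a continuous nonincreasing function $Q(N,\cdot):\R_+\to\R_+$, equal to zero if $N$ is empty. Suppose that
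\[
Q(N,\tau)\le Q(N|K,\tau)+Q(N/K,\tau)\qquad\text{for every flat $K$ of $N$.}
\]
Then there are flats $\emptyset=H_0\subset\dots\subset H_d$, with $H_d$ the ground set, and $\tau_1\ge\dots\ge\tau_d\ge0$, such that the minors $N_j=(M|H_j)/H_{j-1}$ satisfy
\begin{align}
Q(N_j,\tau_j)&=\tau_j\,r(N_j),\label{eq:balance}\\
Q(N_j/K,\tau_j)&\ge\tau_j\,r(N_j/K)\qquad\text{for every flat $K$ of $N_j$.}\label{eq:stable}
\end{align}
\end{lemma}

\begin{proof}
For nonempty $N$, the function $Q(N,\tau)-\tau r(N)$ is continuous and strictly decreasing, and has a unique root $\theta(N)\ge0$. Build the chain downward from the ground set. Given $H_j\neq\emptyset$, let $H_{j-1}$ be a flat $H\subsetneq H_j$ minimizing $\theta((M|H_j)/H)$, and let $\tau_j$ be the minimum. Then \eqref{eq:balance} holds. Every nonempty $N_j/K$ was a candidate in this minimization, so $\theta(N_j/K)\ge\tau_j$. This gives \eqref{eq:stable}.

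If $\tau_{j-1}<\tau_j$, then $N=(M|H_j)/H_{j-2}$ satisfies
\[
Q(N,\tau_j)\le Q(N_{j-1},\tau_j)+Q(N_j,\tau_j)<\tau_jr(N_{j-1})+\tau_jr(N_j)=\tau_jr(N).
\]
Thus $\theta(N)<\tau_j$, contradicting the choice of $H_{j-1}$.
\end{proof}

\section{An exponential potential}

Let $N$ be a loopless matroid on $V$, let $m\in\R_+^V$, and let $z\ge0$. The function
\[
f_z(S)=m(S)-z\,r(S)
\]
is supermodular, so its maximizers are closed under union. Let $g_z(N,m)$ be its maximum and $S_z(N,m)$ its largest maximizer. Define
\[
\Psi(N,m)=\int_0^\infty e^z\,r\bigl(S_z(N,m)\bigr)\,dz .
\]
In rank one, $\Psi(N,m)=e^{m(V)}-1$. When we pass to a minor, $m$ is restricted to its ground set.

\begin{lemma}\label{lem:dense}
\begin{enumerate}
\item[(a)] $S_z$ shrinks as $z$ grows and is empty for $z>m(V)$. Moreover, $g_z=\int_z^\infty r(S_y)\,dy$. In particular, $\int_0^\infty r(S_y)\,dy=m(V)$.
\item[(b)] $S_z(N|U,m)\subseteq S_z(N,m)$ for every $U\subseteq V$.
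\item[(c)] $S_z(N,m)\subseteq H\cup S_z(N/H,m)$ for every flat $H$.
\item[(d)] $\Psi(N,m)\le\Psi(N|H,m)+\Psi(N/H,m)$ for every flat $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Supermodularity gives the following fact.
\begin{quote}
$(*)$ If $S$ maximizes $f_z$ among the subsets of $S$, then $f_z(S\cup T)\ge f_z(T)$ for every $T$.
\end{quote}

(a) Let $y<z$. For $C\subseteq S_z$ we have $f_y(S_z)-f_y(C)\ge f_z(S_z)-f_z(C)\ge0$. By $(*)$, the set $S_z\cup S_y$ maximizes $f_y$, so $S_z\subseteq S_y$. If $z>m(V)$, every nonempty set has $f_z<0$. Finally, $g_z$ is continuous and piecewise linear in $z$, vanishes for large $z$, and has derivative $-r(S_z)$ away from its breakpoints.

(b) Apply $(*)$ with $S=S_z(N|U,m)$ and $T=S_z(N,m)$.

(c) The set $T=H\cup S_z(N/H,m)$ is the largest maximizer of $f_z$ among supersets of $H$. Apply $(*)$ with $S=S_z(N,m)$.

(d) Since $r(S)\ge r(S\cap H)+r(S\setminus H\mid H)$, we have $g_z(N,m)\le g_z(N|H,m)+g_z(N/H,m)$. By (a) and Fubini's theorem, $\Psi(N,m)=m(V)+\int_0^\infty e^zg_z(N,m)\,dz$. The claim follows.
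\end{proof}

The next lemma compares the rank that a random set adds with the rank that it leaves unspanned.

\begin{lemma}\label{lem:gain}
Let $N$ be a loopless matroid, $V$ a subset of its ground set, $m\in\R_+^V$, and $S_z=S_z(N|V,m)$. Let $A$ contain each $i\in V$ independently with probability $1-e^{-m_i}$. Let $B$ be a random subset of the ground set of $N$, independent of $A$. Then
\[
\E\,r(A\mid B)\ \ge\ \int_0^\infty e^z\,\E\,r(S_z\mid A\cup B)\,dz .
\]
\end{lemma}

\begin{proof}
Let $C_1\subset\dots\subset C_h$ be the distinct nonempty sets $S_z$ with $z>0$, and let $C_0=\emptyset$. Put $z_l=\sup\{z:S_z=C_l\}$. By continuity $C_l$ maximizes $f_{z_l}$, so
\begin{equation}\label{eq:rate}
m(C_l\setminus C)\ge z_l\,r(C_l\mid C)\qquad\text{for all }C\subseteq C_l.
\end{equation}
Put $A_l=A\cap(C_l\setminus C_{l-1})$ and $W_l=C_{l-1}\cup B\cup(A\setminus C_l)$. Then $W_l$ is independent of $A_l$, and
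\begin{equation}\label{eq:split}
r(A\mid B)\ge\sum_l r(A_l\mid B\cup A_1\cup\dots\cup A_{l-1})\ge\sum_l r(A_l\mid W_l).
\end{equation}

Condition on $W_l=W$. Give each $i\in C_l\setminus C_{l-1}$ an independent exponential clock of rate $m_i$, and let $A_l(t)$ be the set of clocks that have rung by time $t$. We may take $A_l=A_l(1)$. Let
\[
D(t)=r(C_l\mid W\cup A_l(t)),\qquad C(t)=C_l\cap\cl(W\cup A_l(t)).
\]
Every element of $C_l\setminus C(t)$ has a clock that has not yet rung, and $D$ drops by one when one of these clocks rings. By \eqref{eq:rate}, their total rate is at least $z_l\,r(C_l\mid C(t))\ge z_lD(t)$. Thus $\frac{d}{dt}\E D(t)\le-z_l\E D(t)$, and so $D(0)\ge e^{z_l}\E D(1)$.

We have $r(A_l\mid W)=D(0)-D(1)$ and $W_l\cup A_l=C_{l-1}\cup A\cup B$. Averaging over $W_l$ gives
\[
\E\,r(A_l\mid W_l)\ge(e^{z_l}-1)\,\E\,r(C_l\mid C_{l-1}\cup A\cup B).
\]
For all but finitely many $z$, we have $r(S_z\mid A\cup B)=\sum_{l:z_l>z}r(C_l\mid C_{l-1}\cup A\cup B)$. Since $e^{z_l}-1=\int_0^{z_l}e^z\,dz$, summing over $l$ and using \eqref{eq:split} proves the lemma.
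\end{proof}

\section{Proof of the main theorem}

Until the last step, assume $\Pr(X_i=0)>0$ for every $i$. For $v\ge0$ define
\[
m^v_i=-\ln\Pr(X_i\le v),\qquad Q(N,\tau)=\int_\tau^\infty\Psi(N,m^v)\,dv .
\]
Since $m^v_i\le\Pr(X_i>v)/\Pr(X_i=0)$, each $m_i^v$ is bounded and integrable in $v$. Lemma~\ref{lem:dense}(a) gives $\Psi(N,m)\le m(V)e^{m(V)}$, so $Q$ is finite. By Lemma~\ref{lem:dense}(d), $Q$ satisfies the hypotheses of Lemma~\ref{lem:chain}.

\subsection{The value of one block}

\begin{lemma}\label{lem:block}
Let $N$ be a loopless matroid on $V\subseteq E$, and let $\tau\ge0$. Suppose $Q(N/K,\tau)\ge\tau\,r(N/K)$ for every flat $K$ of $N$. Let $A=\{i\in V:X_i>\tau\}$. Then
\[
\E\min\{X(T):T\text{ is a basis of }A\text{ in }N\}\ \ge\ \tau\,r(N).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a bound for every basis.}
Let $\Pi_i$, for $i\in V$, be independent Poisson processes on $(0,\infty)$, where $\Pi_i$ has $m^v_i$ points in $(v,\infty)$ on average. The maximum of $\Pi_i\cup\{0\}$ is at most $v$ with probability $e^{-m_i^v}$, so we may take this maximum to be $X_i$. For $v>\tau$ put
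\[
A_v=\{i\in V:X_i>v\},\qquad B_v=\{i\in V:\Pi_i\cap(\tau,v]\ne\emptyset\}.
\]
The random sets $A_v$ and $B_v$ are independent of each other, and $A=A_v\cup B_v$.

A basis $T$ of $A$ has at most $r(B_v)$ elements outside $A_v$. So it has at least $r(A_v\mid B_v)$ elements in $A_v$. Hence every such basis satisfies
\begin{equation}\label{eq:basis}
X(T)\ge\tau\,r(A)+\int_\tau^\infty r(A_v\mid B_v)\,dv .
\end{equation}
It suffices to show that the integral has expectation at least $\tau\,\E\,r(V\mid A)$.

\emph{Step 2: an auxiliary chain.}
Let $K_0=\emptyset$. While $K_{l-1}\ne V$, let $K_l$ be a flat $K\supsetneq K_{l-1}$ minimizing
\[
\frac{\E\,r(K\mid K_{l-1}\cup A)}{r(K\mid K_{l-1})},
\]
and let $\delta_l\geq0$ be the minimum. Taking $K=\cl(S\cup K_{l-1})$ shows that
\begin{equation}\label{eq:delta}
\E\,r(S\mid K_{l-1}\cup A)\ge\delta_l\,r(S\mid K_{l-1})\qquad\text{for all }S\subseteq V.
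\end{equation}
The flat $K_{l+1}$ was a candidate at step $l$. Its ratio there is an average of $\delta_l$ and $\delta_{l+1}$ with positive weights, so $\delta_l\le\delta_{l+1}$. Put $\delta_0=0$, $D_l=K_l\setminus K_{l-1}$ and $L_l=(N|K_l)/K_{l-1}$. Telescoping gives
\begin{equation}\label{eq:deficit}
\sum_l\delta_l\,r(L_l)=\E\,r(V\mid A).
\end{equation}

\emph{Step 3: a bound for each $v$.}
By submodularity,
\[
r(A_v\mid B_v)=\sum_l r\bigl(A_v\cap D_l\mid B_v\cup(A_v\cap K_{l-1})\bigr)
\ge\sum_l r\bigl(A_v\cap D_l\mid K_{l-1}\cup B_v\cup(A_v\setminus D_l)\bigr).
\]
Apply Lemma~\ref{lem:gain} in $N/K_{l-1}$, with the subset $D_l$ and the vector $m^v$. The two random sets are $A_v\cap D_l$ and $(B_v\cup(A_v\setminus D_l))\setminus K_{l-1}$. They are independent of each other, and their union is $A\setminus K_{l-1}$. So the $l$th term on the right has expectation at least
\[
\int_0^\infty e^z\,\E\,r\bigl(S_z(L_l,m^v)\mid K_{l-1}\cup A\bigr)\,dz\ \ge\ \delta_l\,\Psi(L_l,m^v),
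\]
where the inequality is \eqref{eq:delta}.

\emph{Step 4: summation.}
The auxiliary chain does not depend on $v$. Integrating over $v$ and summing by parts,
\begin{align*}
\E\int_\tau^\infty r(A_v\mid B_v)\,dv
&\ge\sum_l\delta_l\,Q(L_l,\tau)
=\sum_l(\delta_l-\delta_{l-1})\sum_{h\ge l}Q(L_h,\tau)\\
&\ge\sum_l(\delta_l-\delta_{l-1})\,Q(N/K_{l-1},\tau)\\
&\ge\tau\sum_l(\delta_l-\delta_{l-1})\,r(N/K_{l-1})
=\tau\sum_l\delta_l\,r(L_l).
\end{align*}
The second line uses Lemma~\ref{lem:dense}(d), and the third uses the hypothesis. Both use $\delta_l\ge\delta_{l-1}$. By \eqref{eq:deficit}, the last expression equals $\tau\,\E\,r(V\mid A)$.
\end{proof}

\subsection{The value of a fixed probing set}

For $F\subseteq E$ define the deterministic quantity
\[
\Phi(F)=\int_0^\infty\!\!\int_0^1 e^z\,r\bigl(S_z(M|F,m^v)\bigr)\,dz\,dv .
\]

\begin{lemma}\label{lem:fixed}
For every $F\in\Iout$, some chain policy has score at least $\Phi(F)/e$.
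\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} to $M|F$, and put $R=\sum_j\tau_jr(N_j)$. By \eqref{eq:stable} and Lemma~\ref{lem:block}, the resulting chain policy has score at least $R$.

Fix $v$. The thresholds are nonincreasing, so the union $H$ of the blocks with $\tau_j>v$ is a flat in the chain. Parts (c) and (d) of Lemma~\ref{lem:dense} give
\begin{align*}
\int_0^1e^z\,r\bigl(S_z(M|F,m^v)\bigr)\,dz
&\le(e-1)\,r(H)+\Psi\bigl((M|F)/H,m^v\bigr)\\
&\le(e-1)\sum_{j:\tau_j>v}r(N_j)+\sum_{j:\tau_j\le v}\Psi(N_j,m^v).
\end{align*}
Integrating over $v$ and using \eqref{eq:balance}, we get $\Phi(F)\le(e-1)R+\sum_jQ(N_j,\tau_j)=eR$.
\end{proof}

\subsection{The potential bounds every adaptive strategy}

\begin{lemma}\label{lem:adaptive}
Let $P$ be the set probed by an adaptive strategy. Probing $i$ may reveal side information along with $X_i$, provided the data of different elements are independent. Then $\E\,u(P)\le\E\,\Phi(P)$.
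\end{lemma}

\begin{proof}
Fix $v$ and $z$, and abbreviate $m=m^v$ and $S_y(F)=S_y(M|F,m)$. Define
\[
c(F)=m(F)-g_z(M|F,m)=\int_0^z r(S_y(F))\,dy,
\]
where the equality is Lemma~\ref{lem:dense}(a). Adding $i$ to $F$ raises $g_z$ by at most $m_i$, so $c$ is nondecreasing.

Suppose the strategy has probed $F$ and next probes $i$. Call this probe \emph{light} if $i\notin S_z(F\cup\{i\})$. A light probe leaves $g_z$ unchanged, so it raises $c$ by exactly $m_i$. Whether a probe is light is determined before $X_i$ is seen, and $\Pr(X_i>v)=1-e^{-m_i}\le m_i$. Hence the expected number of light probes with $X_i>v$ is at most $\E\,c(P)$.

By Lemma~\ref{lem:dense}(b), every element whose probe is not light lies in $S_z(P)$. Writing $n(y)=\E\,r(S_y(P))$, we conclude that
\[
\E\,r(\{i\in P:X_i>v\})\le n(z)+\int_0^z n(y)\,dy .
\]
Average this over $z\in[0,1]$ with the probability density $ze^z$. Since $\int_y^1ze^z\,dz=(1-y)e^y$,
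\[
\E\,r(\{i\in P:X_i>v\})\le\int_0^1\bigl(ye^y+(1-y)e^y\bigr)n(y)\,dy=\int_0^1e^y\,n(y)\,dy .
\]
Now integrate over $v$. By the matroid greedy algorithm, $u(P)=\int_0^\infty r(\{i\in P:X_i>v\})\,dv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:adaptive} to an optimal strategy. Since $P\in\Iout$ always, some $F\in\Iout$ has $\Phi(F)\ge\OPT$. Lemma~\ref{lem:fixed} then gives a chain policy with score at least $\OPT/e$.

It remains to remove the assumption $\Pr(X_i=0)>0$. Replace $X_i$ by $\xi_iX_i$, where the $\xi_i$ are independent Bernoulli variables of mean $1-\varepsilon$, and keep the original values as side information. The original optimal strategy now earns at least $(1-\varepsilon)\OPT$. So some chain policy has score at least $(1-\varepsilon)\OPT/e$ on the new values. This score is an average, over $\xi$, of scores on the original values, namely those of the chain policies obtained by removing $\{i:\xi_i=0\}$ from $F$. One of these has score at least $(1-\varepsilon)\OPT/e$.

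Let $\varepsilon\to0$ along a sequence on which the chain and the set $F$ are constant and each threshold is monotone. In every realization the eligible set is eventually constant. It is the eligible set for the limiting thresholds in $[0,\infty]$, each read as a strict or weak inequality according to the direction of convergence. All values are dominated by $\sum_iX_i$, so the limiting chain policy has score at least $\OPT/e$.
\end{proof}

\section{Optimality for hereditary policies}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Fix integers $n\ge2$ and $L,D\ge1$, and put
\[
p=1/n,\qquad q=1-p,\qquad\gamma=q^{n-1},\qquad v_j=q^{L-j}\quad(1\le j\le L).
\]

\emph{A one-block estimate.}
Take indices $l_1<\dots<l_h\le j$, each active independently with probability $p$. Collect $v_l$ for the smallest active index $l$, if there is one. Since $v_{l_t}\le q^{h-t}v_j$, the expected amount collected is
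\begin{equation}\label{eq:window}
\sum_{t=1}^h pq^{t-1}v_{l_t}\le hpq^{h-1}v_j\le\gamma v_j .
\end{equation}
The last step holds because $hpq^{h-1}$ is maximized over the integers at $h=n$.

\emph{The instance.}
For each word $\sigma$ over $\{1,\dots,L\}$ of length less than $D$, create a block of elements $(\sigma,1),\dots,(\sigma,L)$. Their \emph{depth} is the length of $\sigma$. The inner constraint allows one element from each block. The outer-feasible sets are the subsets of the sets
\[
\bigcup_{t=1}^{D}\{(j_1\cdots j_{t-1},\,l):l\le j_t\},\qquad (j_1,\dots,j_D)\in\{1,\dots,L\}^D .
\]
Define weights by $w_\emptyset=1$ and $w_{\sigma j}=w_\sigma(1-\gamma v_j)$. Each element is \emph{active} independently with probability $p$. The principal's value for $(\sigma,l)$ is $w_\sigma v_l$ if it is active and $0$ otherwise.

Give the elements distinct priorities $\pi(i)\in\{1,\dots,|E|\}$. Deeper elements get higher priority, and within a block smaller indices get higher priority. The agent's value for $i$ is $K^{\pi(i)}$ if it is active and $1$ otherwise, where $K$ is chosen below.

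\emph{Every hereditary policy earns at most $1$.}
For a policy and a deterministic agent strategy, let $a_i$ be the probability that $i$ is active and belongs to the accepted proposal. The agent's utility is within $|E|$ of $\sum_iK^{\pi(i)}a_i$. Over all policies and deterministic strategies, the vector $(a_i)$ ranges over a finite set that does not depend on $K$. So for large $K$, every deterministic best response maximizes $(a_i)$ lexicographically, in decreasing order of priority. A randomized best response is a mixture of deterministic ones, so it suffices to treat these.

Fix a hereditary policy and such a best response. Let $i^*$ be the highest-priority element whose active outcome is acceptable as a singleton. If there is none, the principal earns zero. By heredity, no acceptable proposal contains an active element of higher priority than $i^*$. Hence the best response has $a_{i^*}=p$. The event that $i^*$ is probed is independent of its value, so $i^*$ is probed with probability one.

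Let $i^*$ lie in the block of $j_1\cdots j_{h-1}$. Set $j_h=L$ and $\sigma_t=j_1\cdots j_t$, and define
\[
F=\bigcup_{t=1}^h\{(\sigma_{t-1},l):l\le j_t\}\in\Iout .
\]
An outer-feasible set containing $i^*$ consists of elements of $F$ and elements deeper than $i^*$. The deeper elements have higher priority. So the active part of the accepted proposal is always an acceptable subset of $F$.

Let $T^*$ be the lexicographically best acceptable set of active elements of $F$. The agent can obtain $T^*$ in every realization by probing $F$. Lexicographic optimality therefore forces the active part of his accepted proposal to equal $T^*$ almost surely.

By heredity, $T^*$ is built greedily in decreasing order of priority. Condition on the outcomes in the blocks deeper than $\sigma_{t-1}$. This fixes the set of indices $l\le j_t$ for which the active outcome of $(\sigma_{t-1},l)$ can be added. The greedy procedure takes the smallest such index that is active, and nothing else from the block. By \eqref{eq:window}, the block contributes at most $\gamma v_{j_t}w_{\sigma_{t-1}}=w_{\sigma_{t-1}}-w_{\sigma_t}$ in expectation. The sum over $t$ is at most $1$.

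\emph{The adaptive optimum.}
Start at the empty word. At $\sigma$, probe $(\sigma,1),(\sigma,2),\dots$ until an active element $(\sigma,J)$ is found, and select it. If there is none, set $J=L$. Then move to $\sigma J$. This strategy respects both constraints.

Its expected gain at $\sigma$ is $b\,w_\sigma$, where $b=\sum_jpq^{j-1}v_j=Lpq^{L-1}$. Also $\E v_J=b+q^L$. Therefore
\[
\OPT\ge b\sum_{t=0}^{D-1}\bigl(1-\gamma(b+q^L)\bigr)^t
\ \xrightarrow{D\to\infty}\ \frac{b}{\gamma(b+q^L)}=\frac{1}{\gamma\,(1+(n-1)/L)} .
\]
Since $\gamma\to1/e$ as $n\to\infty$, taking $n$, then $L$, then $D$ large proves the theorem.
\end{proof}

\section{When the outer constraint costs nothing}

The upper bound of $1/2$ in Theorem~\ref{thm:half} holds for all policies, already with a rank-one inner matroid and no outer constraint \cite[Section 5.1]{BD}. As noted in \cite{ABHM1}, this remains true with strictly positive agent values. That case belongs to both classes, so only the lower bounds need proof.

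We use the following negative dependence property, studied under the name weak negative regression by Qiu and Singla \cite{QS}.

\begin{lemma}\label{lem:neg}
Let $q$ lie in the base polytope of a matroid representable over $\mathbb C$. There is a random basis $F$ with $\Pr(i\in F)=q_i$ such that, for every $i$ and every nonincreasing set function $h$,
\[
\E\bigl[\mathbf 1_{i\in F}\,h(F\setminus\{i\})\bigr]\ge q_i\,\E\,h(F\setminus\{i\}).
\]
\end{lemma}

\begin{proof}
Let $W$ be a representing matrix of full row rank. For $\lambda\in\R^E$, choose a basis $B$ with probability proportional to $|\det W_B|^2e^{\lambda(B)}$. This is the determinantal measure of the row space of $W\operatorname{diag}(e^{\lambda_i/2})$. Lyons \cite[Section 6]{Lyons} proved that the determinantal measure of any subspace of $\mathbb C^E$ is negatively associated: nondecreasing functions of disjoint sets of coordinates have nonpositive covariance. This gives the inequality for these measures, with their own marginals.

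The measures form an exponential family whose support is the set of all bases. The means of a finitely supported exponential family fill the relative interior of the convex hull of its support \cite[Theorem 3.3]{WJ}. For $q$ on the boundary, take a convergent subsequence of measures whose marginals tend to $q$. The inequality passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
(a) The probing probabilities of an optimal strategy lie in the independence polytope of the outer matroid. Let $q$ be a point of the base polytope that dominates them. Apply Lemma~\ref{lem:chain} to the inner matroid with the additive function
\[
Q(N,\tau)=\sum_{i\text{ in }N}q_i\,\E(X_i-\tau)^+ .
\]
Put $s_i=q_i\E(X_i-\tau_j)^+$ for $i\in E_j$. By \eqref{eq:balance}, $R:=\sum_j\tau_jr(N_j)=\sum_is_i$.

An independent set has at most $r(H_j)$ elements in $H_j$, and the thresholds are nonincreasing. So the thresholds of its elements sum to at most $R$. The event that $i$ is probed is independent of $X_i$, so the expected total excess of the probed values over their thresholds is at most $\sum_is_i$. Hence $\OPT\le2R$.

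Draw $F$ from Lemma~\ref{lem:neg}, independently of the values, and consider the chain policy with this $F$. We extend the forced-element argument of \cite{ABHM1} to this dependent setting. Work in $N_j$, and let $A=\{i\in F\cap E_j:X_i>\tau_j\}$. Every basis of $A$ contains each $i\in A$ with $i\notin\cl(A\setminus\{i\})$. So every basis of $A$ has value at least
\[
\tau_jr(A)+\sum_{i\in E_j}(X_i-\tau_j)^+\,\mathbf 1_{i\in F}\,\mathbf 1_{i\notin\cl(A\setminus\{i\})}.
\]
The two indicators do not depend on $X_i$. For fixed values, the second is a nonincreasing function of $F\setminus\{i\}$. By Lemma~\ref{lem:neg}, the $i$th summand has expectation at least
\[
s_i\Pr\bigl(i\notin\cl(A\setminus\{i\})\bigr)\ge s_i\Pr(i\notin\cl A).
\]
By \eqref{eq:stable}, $s(E_j\setminus\cl A)\ge\tau_j(r(N_j)-r(A))$ in every realization. So block $j$ contributes at least $\tau_jr(N_j)$ in expectation. The average score over $F$ is therefore at least $R\ge\OPT/2$, and some fixed $F$ attains this.

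(b) This is the threshold argument of Samuel-Cahn \cite{SC}, with a maximum over probing sets. Let $\tau$ solve
\[
\tau=\max_{F\in\Iout}\sum_{i\in F}\E(X_i-\tau)^+,
\]
and let $F$ attain the maximum. Put $s_i=\E(X_i-\tau)^+$. For the set $P$ probed by an optimal strategy, $\OPT\le\tau+\E\,s(P)\le2\tau$. Accept any one element of $A=\{i\in F:X_i>\tau\}$. The score is at least
\[
\tau\Pr(A\ne\emptyset)+\sum_{i\in F}s_i\Pr(A\setminus\{i\}=\emptyset)\ge\tau\Pr(A\ne\emptyset)+\tau\Pr(A=\emptyset)=\tau.\qedhere
\]
\end{proof}

\section{Intersections of matroids}

We run a streaming algorithm on fresh samples along the path of the optimal strategy. Its doubling rule is standard in streaming \cite{CK}, and pricing an element separately in each matroid follows \cite{GJS}.

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Let the matroids be $M_1,\dots,M_k$, and ignore elements that are loops in any of them. Run an optimal strategy on the true values, and let $P$ be the set it probes. Let $X'$ be an independent copy of $X$.

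Process the elements of $P$ in the order they are probed. Maintain a set $S$, initially empty, and for each $t$ a maximum $X'$-weight basis $B_t$ of $S$ in $M_t$. When $i$ arrives, let $a_i^t=0$ if $B_t\cup\{i\}$ is independent in $M_t$. Otherwise let $a_i^t$ be the least weight of an element other than $i$ in its unique circuit. Put $a_i=\sum_ta_i^t$.

If $X_i'>2a_i$, add $i$ to $S$ and to every $B_t$, and remove that lightest element from each $B_t$ in which a circuit forms. Since $X_i'>a_i^t$, each $B_t$ remains a maximum-weight basis of $S$. If $X'_i\le2a_i$, do nothing.

At the end, put $W=X'(S)$ and $Z=\sum_{i\in S}a_i\le W/2$. The total weight of all removals is $Z$, so
\begin{equation}\label{eq:stream}
\sum_tX'(B_t)=kW-Z,\qquad X'\Bigl(\bigcap_tB_t\Bigr)\ge W-Z .
\end{equation}

Let $T\subseteq P$ be independent in all $k$ matroids. If $a_i^t\ge\lambda>0$, then $i$ is spanned in $M_t$ by the elements of $S$ of weight at least $\lambda$. So the number of such $i\in T$ is at most the rank of those elements. Integrating over $\lambda$ gives $\sum_{i\in T}a_i^t\le X'(B_t)$. Consequently
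\[
u(P)\le2(kW-Z)+\sum_{i\in P}(X_i-2a_i)^+ .
\]
Condition on the true and fresh values of the elements probed before $i$. Then $a_i$ is fixed, and $X_i$ and $X_i'$ have the same law. So the last sum has the same expectation as $\sum_{i\in P}(X'_i-2a_i)^+=W-2Z$. Therefore
\[
\OPT\le\E\bigl[(2k+1)W-4Z\bigr]\le(4k-2)\,\E[W-Z].
\]
The second inequality holds because the difference of the two sides is $(2k-3)\,\E[W-2Z]\ge0$.

The set $\bigcap_tB_t$ is an inner-feasible subset of $P$, and $P$ is independent of $X'$. By \eqref{eq:stream}, some fixed $F\in\Iout$ has $\E u(F)\ge\OPT/(4k-2)$.

Finally, \cite[Theorem 1.1]{ABHM2} gives a deterministic, agent-oblivious $29/70$-policy for every downward-closed inner constraint when there is no outer constraint, by bounding its score. Apply it to the restriction of the instance to $F$.
\end{proof}

\section{What remains open}

Theorem~\ref{thm:tight} does not cover non-hereditary policies. For unrestricted policies, an inner matroid and an arbitrary outer constraint, we know only that the delegation gap lies in $[1/e,1/2]$. The proof of Theorem~\ref{thm:half}(a) uses representability only through Lemma~\ref{lem:neg}. We do not know whether $1/2$ is achievable for every outer matroid.

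\end{document}
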